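\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\diag}{\textup{diag}}
\newcommand{\id}{\textup{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mat}{\mathbb{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Group actions on the Razak--Jacelon algebra]{Terminal and outer actions on the Razak--Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable amenable group. We show that the Razak--Jacelon algebra $W$, with a suitable action of $G$, is terminal among all separable, nuclear, $KK^G$-contractible $G$-algebras with a faithful invariant trace of norm at most one. We also show that, up to cocycle conjugacy, the outer $KK^G$-contractible actions of $G$ on $W$ correspond bijectively to the actions of $G$ on the hyperfinite II$_1$ factor. When $G$ is torsion-free this classifies all outer actions on $W$, and there is exactly one strongly outer action. Both results come from a lifting theorem which allows arbitrary trace cones and amenable actions of arbitrary countable groups.
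\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The classification of a family of operator algebras is usually followed by the classification of its symmetries. For the hyperfinite II$_1$ factor $\R$ the second task was carried out by Connes \cite{Co75}, Jones \cite{Jo} and Ocneanu \cite{Oc}. An action of a countable amenable group on $\R$ is determined up to cocycle conjugacy by the normal subgroup that acts by inner automorphisms, together with a cohomological datum called the characteristic invariant. For Kirchberg algebras, Gabe and Szab\'o \cite{GS2} classified outer actions of these groups by equivariant $KK$-theory.

For stably finite $C^*$-algebras there are two notions of outerness. An action $\alpha$ is \emph{outer} if $\alpha_g$ is outer for each $g\neq1$. It is \emph{strongly outer} if each such $\alpha_g$ remains outer on the weak closure in the representation given by any $\alpha_g$-invariant tracial state. Most classification theorems assume the second condition. This includes the recent theorem of Gardella \cite{Ga}, which treats strongly outer amenable actions of groups with the Haagerup property on unital classifiable algebras.

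This article concerns the nonunital algebra $W$, which belongs to a class classified by Razak \cite{Ra} and was singled out by Jacelon \cite{Ja} as a stably finite counterpart of $\mathcal{O}_2$. It is simple, separable, nuclear, $\mathcal{Z}$-stable and $KK$-equivalent to $0$. It has a unique tracial state $\tau$ and no unbounded traces, and $\pi_\tau(W)''\cong\R$. Our starting point is the following universal property.

\begin{theorem}[Jacelon] \label{jacelon}
Let $A$ be a simple inductive limit of Razak's building blocks and let $\tau_A$ be a trace on $A$ of norm at most one. Up to approximate unitary equivalence, there is exactly one $^*$-homomorphism $\varphi:A\to W$ with $\tau\circ\varphi=\tau_A$.
\end{theorem}

The theory without a group action has since advanced a long way. Simple, separable, nuclear, $\mathcal{Z}$-stable, $KK$-contractible algebras are classified by traces \cite{EGLN,CE}; in particular $W\otimes W\cong W$, as conjectured in \cite{Ja} (see also \cite{Na1}). A classification of the algebras $A\otimes W\otimes\K$ for nonsimple nuclear $A$ is given in the preprint \cite{OAI}. For actions, the strongest results known to us are those of \cite{Na2}, \cite{Na3} and \cite{Na5}, which we list in that order. We write $\bar\alpha$ for the extension to $\R$ of an action $\alpha$ on $W$.

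\begin{theorem}[Nawata] \label{nawata}
Let $\alpha$ and $\beta$ be outer actions of a countable amenable group $G$ on $W$.
\begin{enumerate}[(i)]
\item If both are strongly outer, then $\alpha\otimes\id_W$ and $\beta\otimes\id_W$ are cocycle conjugate.
\item If both are strongly outer, and $G$ is obtained from the trivial group by countable increasing unions and extensions by $\mathbb{Z}$, then $\alpha$ and $\beta$ are cocycle conjugate.
\item If $G=\mathbb{Z}$, then $\alpha$ and $\beta$ are cocycle conjugate if and only if $\bar\alpha$ and $\bar\beta$ are, and every cocycle conjugacy class of actions on $\R$ occurs.
\end{enumerate}
\end{theorem}

There is also a version of the rigidity statement in (iii) for $W$-absorbing actions of finite abelian groups with trivial characteristic invariant \cite{Na4}.

We extend Theorems \ref{jacelon} and \ref{nawata} to all countable amenable groups. Call a separable $G$-algebra $A$, or its action, \emph{contractible} if $KK^G(A,A)=0$. Every action of the form $\alpha\otimes\id_W$ is contractible. If $G$ is torsion-free and amenable, then so is every action on a $KK$-contractible algebra. By a \emph{morphism} of $G$-algebras we mean a $^*$-homomorphism of crossed products that respects the $G$-gradings. The bijective morphisms are exactly the cocycle conjugacies (see section \ref{preliminaries}).

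\begin{theorem} \label{terminal}
Let $G$ be a countable amenable group and let $\gamma$ be a strongly outer action of $G$ on $W$. Let $(A,\alpha)$ be a separable, nuclear, contractible $G$-algebra, and let $\tau_A$ be an invariant trace on $A$ of norm at most one which is faithful or zero. Up to approximate unitary equivalence, there is exactly one morphism $\varphi:(A,\alpha)\to(W,\gamma)$ with $\tau\circ\varphi|_A=\tau_A$.

In particular, if $\gamma$ is also contractible, then $(W,\gamma,\tau)$ is terminal in the category of such triples $(A,\alpha,\tau_A)$ and approximate unitary equivalence classes of trace-preserving morphisms.
\end{theorem}

Here $A$ need not be simple and $\alpha$ need not be outer. Theorem \ref{jacelon} is contained in the case of the trivial group. That case is within reach of the methods of \cite{EGLN,Sc,Na1}, and the new content is the equivariant statement. Our second theorem does without strong outerness.

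\begin{theorem} \label{classification}
Let $G$ be a countable amenable group.
\begin{enumerate}[(i)]
\item The map $\alpha\mapsto\bar\alpha$ induces a bijection from the cocycle conjugacy classes of outer contractible actions of $G$ on $W$ onto the cocycle conjugacy classes of all actions of $G$ on $\R$.
\item Two outer contractible actions of $G$ on $W\otimes\K$, possibly scaling the trace, are cocycle conjugate if and only if their extensions to $\R\mathbin{\bar\otimes}B(\ell^2)$ are.
\end{enumerate}
If $G$ is torsion-free, then the word `contractible' can be omitted. In that case all strongly outer actions of $G$ on $W$ are cocycle conjugate.
\end{theorem}

This contains all three parts of Theorem \ref{nawata}. It is a consequence of a rigidity theorem that places no restriction on the traces. In the statement, $\bar B$ is the completion of $B$ for a metric $\nu$ of uniform convergence in measure, defined in section \ref{preliminaries}. For example, $\bar W=\R$.

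\begin{theorem} \label{rigidity}
Let $G$ be a countable group. Let $A$ and $B$ be simple, separable, nuclear, $\mathcal{Z}$-stable $C^*$-algebras with nonzero densely defined lower semicontinuous traces, equipped with amenable, outer, contractible actions of $G$. Let $\theta:\bar A\to\bar B$ be an isomorphism of the completed $G$-algebras and let $\epsilon>0$. Then there is a unitary $U\in1+\bar B$ with $\nu(U-1)<\epsilon$ such that $\ad U\circ\theta$ restricts to a cocycle conjugacy from $A$ onto $B$.
\end{theorem}

We follow Schafhauser's strategy \cite{Sc} of lifting maps along the trace-kernel extension, which also underlies \cite{CGSTW,Na1,Ga}. Two features allow it to work for actions that are merely outer. First, the stable uniqueness theorem of Gabe and Szab\'o \cite{GS1} is applied just once, to the pair $(\id_A,0)$, and the resulting unitaries give both existence and uniqueness of lifts. Second, the summand that this theorem adds can be taken to be a regular representation induced from pure states. Such a summand can be removed by excision, and for this it is enough to have outerness on the \emph{domain}. No Rokhlin property or tensorial absorption property of the $C^*$-algebraic actions is used.

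Section \ref{preliminaries} fixes notation. In section \ref{contraction} we extract from contractibility the unitaries just mentioned, and in section \ref{absorption} we show how to remove the extra summand. The lifting theorem is proved in section \ref{lifting}. We deduce Theorem \ref{terminal} in section \ref{terminal object}, and Theorems \ref{rigidity} and \ref{classification} in section \ref{outer actions}.

\section{Morphisms and completions} \label{preliminaries}

Throughout, $G$ is a countable discrete group with identity $1$, and a $G$-algebra is a $C^*$-algebra with an action of $G$. We write $A^+$ for $A$ with a new unit adjoined, whether or not $A$ has one, and $1+A$ for the set of elements of $A^+$ with scalar part $1$.

\subsection*{Morphisms.} Let $A\rtimes G$ be the reduced crossed product, $E:A\rtimes G\to A$ its canonical expectation, and $u_g\in A^+\rtimes G$ the canonical unitaries. The elements of $Au_g$ are \emph{homogeneous of degree $g$}, and $A[G]$ is the linear span of the homogeneous elements. A \emph{morphism} $\varphi:A\to B$ of $G$-algebras is a $^*$-homomorphism $A[G]\to B[G]$ with $\varphi(Au_g)\subseteq Bu_g$ for all $g$; in other words, it is a morphism of the associated Fell bundles. It commutes with $E$, so the formula $\|x\|=\lim_n\|E((x^*x)^n)\|^{1/2n}$ shows that it extends to $A\rtimes G$. Approximate unitary equivalence of morphisms means pointwise norm approximation on $A[G]$, using unitaries in $1+B$.

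A cocycle morphism $(\varphi,v)$ in the sense of \cite{Sz2} defines the morphism $au_g\mapsto\varphi(a)v_gu_g$. Conversely, a bijective morphism $\varphi$ extends to the multiplier algebras of the crossed products. The unitaries $v_g=\varphi(u_g)u_g^*$ then multiply $B$ into itself on both sides, and $(\varphi|_A,v)$ is a cocycle conjugacy.

\subsection*{Contractibility.} A contractible $G$-algebra has trivial $K$-theory, so it is nonunital if it has a nonzero densely defined trace. Since $KK(W,W)=0$, exterior products show that $\alpha\otimes\id_W$ is always contractible. By \cite[Theorem 8.5]{MN}, which rests on \cite{HK}, a separable $G$-algebra is contractible provided that $G$ has the Haagerup property and the restriction to each finite subgroup is contractible. So if $G$ is torsion-free and amenable, then all actions on $W$ and on $W\otimes\K$ are contractible.

\subsection*{Amenability.} Amenability of an action depends only on the induced action on the centre of the bidual. It is therefore preserved by stabilization and by cocycle perturbation, and it is automatic for amenable groups. We use it through the quasi-central approximation property \cite{OS}. This says that if $\gamma$ is an amenable action on a separable algebra $C$, then there are finitely supported functions $Z_n:G\to C$, of norm at most one in the Hilbert module $\ell^2(G,C)$, such that
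\begin{equation} \label{qap}
\langle Z_n,Z_n\rangle k\to k,\qquad \|kZ_n-Z_nk\|\to0,\qquad \|(g\cdot Z_n-Z_n)k\|\to0
\end{equation}
for $k\in C$ and $g\in G$. Here $(g\cdot Z)(h)=\gamma_g(Z(g^{-1}h))$.

\subsection*{Traces.} For the rest of this section, $B$ is a simple, separable, exact, $\mathcal{Z}$-stable $G$-algebra whose cone $T^+B$ of densely defined lower semicontinuous traces is nonzero. Fix a nonzero positive element $b_0$ of the Pedersen ideal and put $\Delta=\{\tau\in T^+B:\tau(b_0)=1\}$. As usual, $d_\tau(b)=\lim_n\tau(b^{1/n})$.

If $b\in B_+$ is nonzero, then $b_0$ is dominated by a finite sum $\sum x_i^*bx_i$. It follows that $\inf_\Delta d_\tau(b)>0$, and that a change of $b_0$ rescales the traces in $\Delta$ by factors bounded away from $0$ and $\infty$. By \cite[Theorem 4.5]{Ro} and \cite[Proposition 6.2]{ERS}, $B$ has strict comparison, so that for $a,b\in B_+$,
\begin{equation} \label{comparison}
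\sup_{\tau\in\Delta}d_\tau(a)<\inf_{\tau\in\Delta}d_\tau(b)\quad\Longrightarrow\quad a\in\overline{\{r^*br:r\in B\}}.
\end{equation}

For $x\in B$ and $t\geq0$ put
\[
m_\tau(x,t)=d_\tau((|x|-t)_+),\qquad \nu(x)=\inf\Big\{t>0:\sup_{\tau\in\Delta}m_\tau(x,t)\leq t\Big\}.
\]
Thus $m_\tau(x,\cdot)$ is the distribution function of $x$ in the semifinite von Neumann algebra associated with $\tau$. The standard properties of these functions \cite[\S2]{FK} include
\begin{equation} \label{subadditive}
m_\tau(x+y,s+t)\leq m_\tau(x,s)+m_\tau(y,t),
\end{equation}
and they give, for $x,y\in B$ and multipliers $a,b$,
\[
\nu(x+y)\leq\nu(x)+\nu(y),\quad \nu(x^*)=\nu(x)\leq\|x\|,\quad \nu(axb)\leq\max\{1,\|a\|\|b\|\}\nu(x).
\]
The traces in $\Delta$ are faithful, so $\nu(x-y)$ is a metric. Changing $b_0$, or applying an automorphism of $B$, changes $\nu$ by at most a bounded factor. We set $\nu(xu_g)=\nu(x)$.

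\subsection*{The completion.} In $B_\infty=\ell^\infty(B)/c_0(B)$, let $D$ be the $C^*$-subalgebra of $\nu$-Cauchy sequences and $J$ the closed ideal of $\nu$-null sequences. Both are $G$-invariant, and we define $\bar B$ by the extension of $G$-algebras
\[
0\longrightarrow J\longrightarrow D\overset{q}{\longrightarrow}\bar B\longrightarrow0.
\]
Constant sequences embed $B$ in $\bar B$, and $\nu$ extends to $\bar B$ by $\nu(q(x))=\lim_n\nu(x_n)$. Each closed ball of $\bar B$ is the $\nu$-completion of the corresponding ball of $B$. An \emph{isomorphism} $\bar A\to\bar B$ of two such completions is a bijective morphism whose restriction to the unit ball of $\bar A$ is a $\nu$-homeomorphism onto that of $\bar B$. Every cocycle conjugacy $A\to B$ extends to one, so the converse of Theorem \ref{rigidity} is clear.

If $\Delta$ consists of a single tracial state, then
\[
\nu(x)^3\leq\|x\|_2^2\leq\nu(x)^2+\nu(x)\|x\|^2,
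\]
so $\bar B=\pi_\tau(B)''$ by Kaplansky's density theorem. In particular $\bar W=\R$.

\subsection*{Diagonal arguments.} Suppose we are given countably many conditions of the form $\lim_nf_n(x_n)=0$ on a sequence $(x_n)$, where the $f_n$ are nonnegative functions. If any finitely many of them can be met up to an arbitrarily small $\limsup$, then all can be met exactly: use better and better approximate solutions on successive, sufficiently long intervals of $\mathbb{N}$. This is a form of Kirchberg's $\epsilon$-test \cite{Kir}, and it applies to conditions involving both $\|\cdot\|$ and $\nu$. Applied to a quasicentral approximate unit, it shows that $J$ is a \emph{$\sigma$-ideal}: for each separable $C^*$-subalgebra $C\subseteq B_\infty$ there is a positive contraction in $J\cap C'$ that acts as a unit on $C\cap J$.

\section{A consequence of contractibility} \label{contraction}

In this section and the next two, $(A,\alpha)$ is a nonzero, nonunital, separable, nuclear $G$-algebra whose action is amenable and contractible.

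Choose a sequence $(\rho_i)$ of pure states of $A$ in which every term is repeated infinitely often, and whose GNS representations have faithful direct sum. Let $(\pi,H)$ be the direct sum of the GNS representations of the states $\rho_i\circ E$ of $A\rtimes G$, with cyclic vectors $\Omega_i$. Then $H=\bigoplus_gH_g$, where $H_g$ is the closed span of the sets $\pi(Au_g)\Omega_i$, and $\pi(u_g)H_h=H_{gh}$. The unital representation $\pi_1$ of $A^+$ on $H_1$ is faithful and its image contains no nonzero compact operator.

Put $H^+=\mathbb{C}\xi_0\oplus H$, where the unit vector $\xi_0$ is given degree $1$. Let $p$ be the projection onto $\mathbb{C}\xi_0$ and $p_g$ the projection onto $H^+_g$. For any $G$-algebra $C$, define
\[
\Mat(C)=\K(H^+)\otimes(C\rtimes G),\qquad \Mat(C)_g=V^*(\K(H^+)\otimes Cu_g)V,
\]
where $V$ is the unitary multiplier $\sum_hp_h\otimes u_h$. Equivalently, $\Mat(C)_g$ is the closed span of the elements
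\begin{equation} \label{grading}
|\xi\rangle\langle\eta|\otimes x\qquad(s,t\in G,\ \xi\in H^+_s,\ \eta\in H^+_t,\ x\in Cu_{s^{-1}gt}).
\end{equation}
The first description shows that $\Mat(C)_1\cong\K\otimes C$. It also shows that $\Mat(C)_g/\Mat(I)_g=\Mat(C/I)_g$ isometrically, for every invariant ideal $I$. The second shows that if $\varphi$ is a morphism, then $\id\otimes\varphi$ preserves degrees.

For $x\in C\rtimes G$ and $c\in A\rtimes G$ we write
\[
x\oplus\pi(c)=p\otimes x+\pi(c)\otimes1\in B(H^+)\otimes(C\rtimes G)^+.
\]
If $x$ and $c$ both have degree $g$, then by (\ref{grading}) this element multiplies $\Mat(C)_h$ into $\Mat(C)_{gh}$ on the left and into $\Mat(C)_{hg}$ on the right. A morphism $\varphi$ induces a unital $^*$-homomorphism on $B(H^+)\otimes(C\rtimes G)^+$, which we still call $\varphi$. It sends $x\oplus\pi(c)$ to $\varphi(x)\oplus\pi(c)$.

\begin{lemma} \label{unitaries}
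For every finite set $F\subset A[G]$ and every $\epsilon>0$, there is a unitary $w\in1+\Mat(A)_1$, connected to $1$ through such unitaries, with
\[
\|w(c\oplus\pi(c))w^*-0\oplus\pi(c)\|<\epsilon\qquad(c\in F).
\]
\end{lemma}

The proof uses two known results. The first is the main theorem of \cite{GS1}, applied to the Cuntz pair formed by a corner embedding $A\to\K\otimes A$ and the zero map. Both carry the trivial cocycle, so the pair is anchored in the terminology of \cite{GS1}. The second is a consequence of \cite[Theorem 6]{Ka}.

\begin{proposition}[Gabe--Szab\'o] \label{stable uniqueness}
There are a $^*$-homomorphism $\sigma:A\to M(\K(\ell^2)\otimes A)$, an $(\id\otimes\alpha)$-cocycle $y$ with $\ad y_g\circ(\id\otimes\alpha_g)\circ\sigma=\sigma\circ\alpha_g$, and unitaries $v_m\in1+\K(\mathbb{C}\oplus\ell^2)\otimes A$ such that, in norm, for $a\in A$ and $g\in G$,
\[
v_m(a\oplus\sigma(a))v_m^*\to0\oplus\sigma(a),\qquad v_m(1\oplus y_g)(\id\otimes\alpha_g)(v_m)^*\to1\oplus y_g.
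\]
\end{proposition}

\begin{proposition}[Kasparov] \label{kasparov}
For every $^*$-homomorphism $\sigma:A\to M(\K(\ell^2)\otimes A)$ there are adjointable isometries $S_m:\ell^2\otimes A\to H_1\otimes A$ such that $\|(\pi_1(a)\otimes1)S_m-S_m\sigma(a)\|\to0$ for every $a\in A$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{unitaries}]
Let $(\sigma,y)$ be as in Proposition \ref{stable uniqueness}. On the Hilbert module $\mathcal{E}=\ell^2\otimes(A\rtimes G)$, define a unital representation $\Theta$ of $A^+[G]$ by $\Theta(a)=\sigma(a)$ for $a\in A$ and $\Theta(u_g)=y_g(1\otimes u_g)$. Taking $v=v_m$ with $m$ large, we have
\begin{equation} \label{first}
\|v(c\oplus\Theta(c))-(0\oplus\Theta(c))v\|<\epsilon\qquad(c\in F).
\end{equation}
We have to replace $\Theta$ by $\pi\otimes1$.

The action $g\mapsto\ad\Theta(u_g)$ on $\K(\ell^2)\otimes A$ is amenable. Take $Z_n$ as in (\ref{qap}) and regard it as the contraction $\mathcal{E}\to\ell^2(G)\otimes\mathcal{E}$ given by $\xi\mapsto\sum_g\delta_g\otimes Z_n(g)\xi$. For $c$ of degree $g$ put $\Lambda(c)=\lambda_g\otimes\Theta(c)$, where $\lambda$ is the left regular representation, and extend linearly. Then
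\begin{equation} \label{second}
\|(\Lambda(c)Z_n-Z_n\Theta(c))k\|\to0\qquad(c\in A^+[G],\ k\in\K(\ell^2)\otimes A).
\end{equation}
Indeed, for $c=u_g$ this is the third condition of (\ref{qap}). For $c=a\in A$ it follows from the second, applied to $k$ and to $\sigma(a)k$. It then holds for $au_g$ because $\Theta(u_g)$ normalizes $\K(\ell^2)\otimes A$.

Extend $S_m$ from Proposition \ref{kasparov} to an isometry $\mathcal{E}\to H_1\otimes(A\rtimes G)$, and define an isometry $T_m:\ell^2(G)\otimes\mathcal{E}\to H\otimes(A\rtimes G)$ by
\[
T_m(\delta_g\otimes\xi)=(\pi(u_g)\otimes1)S_m\Theta(u_g)^*\xi.
\]
It intertwines $\Lambda(u_g)$ with $\pi(u_g)\otimes1$ exactly. On $\delta_g\otimes\mathcal{E}$, the norm of $(\pi(a)\otimes1)T_m-T_m\Lambda(a)$ equals that of $(\pi_1(a')\otimes1)S_m-S_m\sigma(a')$, where $a'=\alpha_g^{-1}(a)$. Each $Z_n$ is finitely supported and $A$ is separable, so we can choose $m(n)$ such that
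\[
\|((\pi(c)\otimes1)T_{m(n)}-T_{m(n)}\Lambda(c))Z_n\|\to0\qquad(c\in A[G]).
\]
Let $Y_n=1\oplus T_{m(n)}Z_n$, an adjointable contraction from $(A\rtimes G)\oplus\mathcal{E}$ to $H^+\otimes(A\rtimes G)$. By (\ref{qap}) and (\ref{second}),
\begin{equation} \label{third}
(Y_n^*Y_n-1)k\to0,\qquad \big((x\oplus\pi(c))Y_n-Y_n(x\oplus\Theta(c))\big)k\to0
\end{equation}
for $x,c\in A[G]$ and $k\in\K(\mathbb{C}\oplus\ell^2)\otimes A$. Moreover, $Y_n$ maps $(\mathbb{C}\oplus\ell^2)\otimes A$ into the closed span of the spaces $H^+_g\otimes Au_g^*$. Hence $Y_nkY_n^*\in\Mat(A)_1$ for such $k$, by (\ref{grading}).

Put $w_n=1+Y_n(v-1)Y_n^*$. Applying (\ref{third}) to $k=v-1$ and to its adjoint, and noting that $Y_n(c\oplus0)Y_n^*=p\otimes c$, we get $w_n^*w_n\to1$, $w_nw_n^*\to1$ and
\[
w_n(c\oplus\pi(c))-(0\oplus\pi(c))w_n-Y_n\big(v(c\oplus\Theta(c))-(0\oplus\Theta(c))v\big)Y_n^*\to0.
\]
By (\ref{first}), the unitary $w=w_n|w_n|^{-1}$ satisfies the required estimate for large $n$. It is connected to $1$ because $\Mat(A)_1\cong\K\otimes A$ and $K_1(A)=0$.
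\end{proof}

\section{Absorption in the trace-kernel ideal} \label{absorption}

In this section and the next, $B$, $D$, $J$ and $\bar B$ are as in section \ref{preliminaries}. Nothing is assumed about the action on $B$.

\begin{definition} \label{admissible}
A positive element of $\bar B$ is \emph{large} if the ideal it generates is $\nu$-dense in $\bar B$. A morphism $\theta:A\to\bar B$ is \emph{admissible} if, for every pure state $\rho$ of $A$, finite set $F\subset A[G]$ of homogeneous elements and $\epsilon>0$, there is a large positive contraction $f$ with
\begin{equation} \label{excise}
\|f^{1/m}(\theta(c)-\rho(E(c))1)f^{1/m}\|\leq\epsilon\qquad(c\in F,\ m\in\mathbb{N}).
\end{equation}
\end{definition}

Admissibility can come from outerness on either side.

\begin{lemma} \label{examples}
A morphism $\theta:A\to\bar B$ is admissible in each of the following cases:
\begin{enumerate}[(i)]
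\item $B=W$ with a strongly outer action, and $\theta|_A$ is injective;
\item $A$ is as in Theorem \ref{rigidity}, and $\theta$ is the restriction of an isomorphism $\bar A\to\bar B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $C$ is simple with an outer action $\gamma$, and $\theta:A\to C$ is a morphism which is injective on $A$, then (\ref{excise}) holds for some nonzero positive contraction $f\in C$.

Suppose that $T\in C^+\rtimes G$, and that $x\in C_+$ has norm one and $\|xTx\|<\epsilon$. Positive contractions $f$ in the nonzero hereditary subalgebra generated by $(x-1+\delta)_+$ satisfy $\|xf-f\|\leq\delta$. So if $\delta$ is small, they all satisfy $\|fTf\|\leq\epsilon$.

By excision \cite[Proposition 2.2]{AAP}, there is $a\in A_+$ of norm one with $\|a(c-\rho(c)1)a\|<\epsilon$ for $c\in F\cap A$. Taking $x=\theta(a)$ gives a nonzero hereditary subalgebra of $C$ in which every positive contraction satisfies (\ref{excise}) for these $c$. Kishimoto's lemma \cite[Lemma 1.1]{Kis} says that for $g\neq1$ and $b\in C$, every nonzero hereditary subalgebra contains a positive element $x$ of norm one with $\|xbu_gx\|=\|xb\gamma_g(x)\|<\epsilon$. (For $C=\R$ see also \cite[Theorem 1.2.1]{Co75}.) Shrinking the hereditary subalgebra once for each remaining element of $F$ proves the claim.

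For (i), take $C=\R$, in which every nonzero positive element is large. For (ii), apply the claim to $\id_A$. The resulting $f\in A$ generates $A$ as a closed ideal, and $\theta(A)$ is $\nu$-dense in $\bar B$, so $\theta(f)$ is large.
\end{proof}

Fix an admissible morphism $\theta:A\to\bar B$ and a separable invariant $C^*$-subalgebra $D_0\subseteq D$ with $\theta(A[G])\subseteq q(D_0)[G]$. Put $I=D_0\cap J$ and
\begin{align*}
P_g&=\{(x,c)\in D_0u_g\times Au_g:q(x)=\theta(c)\},\\
L_g&=\{x\oplus\pi(c):(x,c)\in P_g\}+\Mat(I)_g.
\end{align*}
Then $L_gL_h\subseteq L_{gh}$ and $L_g^*=L_{g^{-1}}$, so the algebraic direct sum $L=\bigoplus_gL_g$ is a $^*$-algebra. The next proposition removes the summand $\pi$. It takes the place of the absorption theorem of \cite{EK} and of the destabilization results of \cite{CGSTW,Sz3}.

\begin{proposition} \label{compression}
There is a $^*$-homomorphism $\kappa:L\to D[G]$, contractive on each $L_g$, such that $\kappa(x\oplus\pi(c))=x$ for $(x,c)\in P_g$ and $\kappa(\Mat(I)_g)\subseteq Ju_g$.
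\end{proposition}

We need two lemmas. They adapt the proof of property (SI) by Matui and Sato \cite{MS}. The idea of combining that proof with Kishimoto's work on outer automorphisms comes from \cite{Sa,Sz1}, and is also used in \cite{Na5}.

\begin{lemma} \label{small}
Let $h\in D_+$ be such that $q(h)$ is large, and let $e\in J_+$. Then $e=s^*s$ for some $s\in J\cap\overline{hB_\infty}$.
\end{lemma}

\begin{proof}
Fix $b\in B_+$ of norm one and put $r=\inf_\Delta m_\tau(b,1/2)>0$. By largeness there is an element $z=\sum_{i=1}^Nx_i(h-\eta)_+y_i$, with $\eta>0$ and $x_i,y_i\in D$, such that $\nu(b-q(z))<\min\{r,1\}/2$. Choose bounded representing sequences, positive for $h$ and $e$, and define $z_n$ by the same formula. For large $n$ and all $\tau\in\Delta$, (\ref{subadditive}) gives
\[
r\leq m_\tau(b-z_n,1/2)+m_\tau(z_n,0)\leq r/2+Nd_\tau((h_n-\eta)_+).
\]
On the other hand, $t_n=\nu(e_n)+1/n$ tends to $0$, and $\sup_\Delta d_\tau((e_n-t_n)_+)\leq t_n$. By (\ref{comparison}), for large $n$ there is $s_n\in(h_n-\eta)_+^{1/2}B$ with $\|s_n^*s_n-(e_n-t_n)_+\|<1/n$. The sequence $(s_n)$ defines $s\in B_\infty$ with $s^*s=e$, so $s\in J$. Finally $\chi(h)s=s$ for $\chi(t)=\min\{t/\eta,1\}$, so $s\in\overline{hB_\infty}$.
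\end{proof}

\begin{lemma} \label{vectors}
Let $\rho$ be a pure state of $A$, let $e\in J$ be a positive contraction and let $S\subset J$ be separable. Then there is $s\in J$ with $s^*s=e$, $Ss=0$ and
\[
s^*xs=\rho(E(c))e\qquad(g\in G,\ (x,c)\in P_g).
\]
\end{lemma}

\begin{proof}
By a diagonal argument, it is enough to obtain the last equation up to $\epsilon$ for finitely many pairs $(x,c)$. Take $f$ as in Definition \ref{admissible} for the corresponding elements $c$, and lift it to a positive contraction $h\in D$. For each of the pairs, and each $m\in\mathbb{N}$, (\ref{excise}) lets us write
\[
h^{1/m}(x-\rho(E(c))1)h^{1/m}=z+ju_g,\qquad \|z\|\leq\epsilon,\quad j\in J.
\]
Since $J$ is a $\sigma$-ideal, there is a positive contraction $d\in J$ that commutes with $h$ and acts as a unit on $S$ and on these countably many elements $j$. Then $h'=(1-d)h$ is a positive lift of $f$. Lemma \ref{small} gives $s\in J\cap\overline{h'B_\infty}$ with $s^*s=e$. We have $Ss=0$, $s^*j=0$ for each $j$, and $h^{1/m}s\to s$. Compressing the displayed equation by $s$ and letting $m\to\infty$ gives $\|s^*xs-\rho(E(c))e\|\leq\epsilon$.
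\end{proof}

\begin{proof}[Proof of Proposition \ref{compression}]
Choose a positive contraction $e\in J$ that acts as a unit on $I$. Apply Lemma \ref{vectors} to $\rho_1,\rho_2,\ldots$ in turn to obtain $s_1,s_2,\ldots\in J$. At step $i$, let $S$ consist of $I$ and all $G$-translates of the sets $s_l^*D_0$ with $l<i$. Then
\begin{equation} \label{orthogonal}
(I\rtimes G)s_i=0,\qquad s_l^*xs_i=\delta_{li}\,\rho_i(E(c))e\quad\text{for }(x,c)\in P_g.
\end{equation}

Consider the Hilbert $(I\rtimes G)$-module $X=H^+\otimes(I\rtimes G)$, whose algebra of compact operators is $\Mat(I)$. For $j\in I\rtimes G$ and $(x,c)\in P_g$, set
\[
Y(\xi_0\otimes j)=j,\qquad Y(\pi(c)\Omega_i\otimes j)=xs_ij.
\]
These vectors span a dense submodule of $X$. By (\ref{orthogonal}) and the identity $ej=j$, any two of them satisfy $Y(\xi)^*Y(\eta)=\langle\xi,\eta\rangle$. Hence $Y$ is well defined and extends to a module map $X\to J\rtimes G$ with the same property. It follows that
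\[
\kappa_0(|\xi\rangle\langle\eta|)=Y(\xi)Y(\eta)^*\qquad(\xi,\eta\in X)
\]
defines a $^*$-homomorphism $\kappa_0:\Mat(I)\to J\rtimes G$. (The norm of a finite sum of terms on either side is determined by the Gram matrices of the vectors, by the same formula.)

By construction $\kappa_0(p\otimes j)=j$. If $\xi\in H^+_s$, $\eta\in H^+_t$ and $j\in Iu_{s^{-1}gt}$, then $\kappa_0(|\xi\rangle\langle\eta|\otimes j)$ has degree $s(s^{-1}gt)t^{-1}=g$. So $\kappa_0(\Mat(I)_g)\subseteq Ju_g$ by (\ref{grading}). Checking on the spanning vectors gives $Y((x\oplus\pi(c))\xi)=xY(\xi)$ for $(x,c)\in P_g$, and therefore
\begin{equation} \label{module}
\kappa_0((x\oplus\pi(c))k)=x\kappa_0(k)\qquad(k\in\Mat(I)).
\end{equation}

Define $\kappa$ on $L_g$ by $\kappa((x\oplus\pi(c))+k)=x+\kappa_0(k)$. To see that this is unambiguous, suppose that $x\oplus\pi(c)\in\Mat(I)$. Taking scalar parts in the second tensor factor gives $\pi(c)=0$. Thus $c=0$ and $x\in Iu_g$, so $\kappa_0(x\oplus\pi(c))=x$. By (\ref{module}) and its adjoint, $\kappa$ is a $^*$-homomorphism. Finally, $L_1$ is the sum of a $C^*$-algebra and an ideal, so it is a $C^*$-algebra. Hence $\|\kappa(l)\|^2=\|\kappa(l^*l)\|\leq\|l\|^2$ for $l\in L_g$.
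\end{proof}

\section{The lifting theorem} \label{lifting}

We keep the hypotheses on $A$ from section \ref{contraction} and those on $B$ from section \ref{preliminaries}.

\begin{theorem} \label{lift}
Let $\theta:A\to\bar B$ be an admissible morphism.
\begin{enumerate}[(i)]
\item For every $\epsilon>0$ there is a unitary $U\in1+\bar B$ with $\nu(U-1)<\epsilon$ and $U\theta(A[G])U^*\subseteq B[G]$.
\item Let $\varphi_n,\psi_n:A\to B$ be morphisms such that $\varphi_n(c)$ and $\psi_n(c)$ converge to $\theta(c)$ in $\nu$ for every homogeneous $c$. Then there are unitaries $v_n\in1+B$ with $\nu(v_n-1)\to0$ and $\|v_n\varphi_n(c)v_n^*-\psi_n(c)\|\to0$ for all $c\in A[G]$.
\end{enumerate}
\end{theorem}

We first prove the corresponding statements for maps into $D$. Note that a unitary in $1+J$ is represented by a sequence of unitaries $v_n\in1+B$ with $\nu(v_n-1)\to0$.

\begin{proposition}[Uniqueness] \label{uniqueness}
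Let $\varphi,\psi:A\to D$ be morphisms such that $q\circ\varphi=q\circ\psi$ is admissible. Then $\psi=\ad v\circ\varphi$ for some unitary $v\in1+J$.
\end{proposition}

\begin{proof}
Choose $D_0$ so that $D_0[G]$ contains both images, and let $\kappa$ be as in Proposition \ref{compression}. Given a finite set $F$ of homogeneous elements and $\epsilon>0$, take $w$ from Lemma \ref{unitaries}. The unitaries $\varphi(w)$ and $\psi(w)$ lie in $1+\Mat(D_0)_1$ and have the same image under $q$. So $z=\psi(w)^*\varphi(w)$ lies in $1+\Mat(I)_1$. Both $\varphi$ and $\psi$ send $0\oplus\pi(c)$ to $0\oplus\pi(c)$, so
\[
\|z(\varphi(c)\oplus\pi(c))z^*-\psi(c)\oplus\pi(c)\|<2\epsilon\qquad(c\in F).
\]
If $c$ has degree $g$, then the element inside the norm lies in $L_g$. Applying $\kappa$, we find that the unitary $v=1+\kappa(z-1)\in1+J$ satisfies $\|v\varphi(c)v^*-\psi(c)\|<2\epsilon$ for $c\in F$. A diagonal argument finishes the proof.
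\end{proof}

\begin{proposition}[Existence] \label{existence}
For every admissible $\theta:A\to\bar B$ there is a morphism $\varphi:A\to D$ with $q\circ\varphi=\theta$.
\end{proposition}

\begin{proof}
Choose $D_0$ and $\kappa$ as in section \ref{absorption}. Given a finite set $F$ of homogeneous elements and $\epsilon>0$, take $w$ from Lemma \ref{unitaries}. The unitary $\theta(w)\in1+\Mat(q(D_0))_1$ is connected to $1$, so it lifts to a unitary $z\in1+\Mat(D_0)_1$. Define a $^*$-homomorphism on $A[G]$ by
\[
\Psi(c)=z^*(0\oplus\pi(c))z.
\]
Let $c\in F$ have degree $g$ and choose $x$ with $(x,c)\in P_g$. Then $\Psi(c)-x\oplus\pi(c)$ lies in $\Mat(D_0)_g$. Its image under $q$ is $\theta\big(w^*(0\oplus\pi(c))w-c\oplus\pi(c)\big)$, which has norm less than $\epsilon$. So there is $k\in\Mat(I)_g$ such that $l_c=(x\oplus\pi(c))+k$ satisfies
\[
\|l_c-\Psi(c)\|<\epsilon.
\]
Put $\varphi'(c)=\kappa(l_c)\in Du_g$. Then $q(\varphi'(c))=\theta(c)$ and $\|\varphi'(c)\|\leq\|c\|+\epsilon$. If $c$, $c'$ and $cc'$ all belong to $F$, then
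\[
\|\varphi'(c)\varphi'(c')-\varphi'(cc')\|\leq\|l_cl_{c'}-l_{cc'}\|\leq(\|c\|+\|c'\|+1+\epsilon)\epsilon.
\]
In the same way, $\varphi'$ preserves adjoints, and linear relations within a degree, up to a multiple of $\epsilon$.

Fix a countable set $\mathcal{C}$ of homogeneous elements which is dense in each $Au_g$, and is closed under products, adjoints and $\mathbb{Q}[i]$-linear combinations within a degree. Let $F$ exhaust $\mathcal{C}$ and let $\epsilon\to0$. A diagonal argument gives a contractive, degree-preserving lift $\mathcal{C}\to D[G]$ of $\theta$ that preserves these operations exactly. It extends by continuity and linearity to the required morphism.
\end{proof}

To pass from $D$ to $B$ we use the reindexing technique of \cite{Gab}, keeping track of the size of the unitaries.

\begin{proof}[Proof of Theorem \ref{lift}]
Part (ii) is Proposition \ref{uniqueness} for the morphisms $A\to D$ defined by $(\varphi_n)$ and $(\psi_n)$.

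For (i), take $\varphi$ from Proposition \ref{existence}. For each homogeneous $c$, represent $\varphi(c)$ by a bounded sequence $(\varphi_n(c))$ in $B[G]$ of the same degree. We claim that for every finite set $F$ of homogeneous elements and $\delta>0$, and all sufficiently large $m$ and $n$, there is a unitary $v\in1+B$ with
\[
\nu(v-1)<\delta,\qquad \|v\varphi_m(c)v^*-\varphi_n(c)\|<\delta\quad(c\in F).
\]
Otherwise the claim fails for pairs $(m_k,n_k)$ with $m_k,n_k\to\infty$. But $(\varphi_{m_k})_k$ and $(\varphi_{n_k})_k$ both define morphisms $A\to D$ that lift $\theta$, and this contradicts Proposition \ref{uniqueness}.

Let $F_k$ be increasing finite sets of homogeneous elements whose union is dense in each $Au_g$, and put $\delta_k=2^{-k-1}\epsilon$. By the claim there are $n_1<n_2<\cdots$ and unitaries $v_k\in1+B$ with
\[
\nu(v_k-1)<\delta_k,\qquad \|v_k\varphi_{n_{k+1}}(c)v_k^*-\varphi_{n_k}(c)\|<\delta_k\quad(c\in F_k).
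\]
The products $U_k=v_1\cdots v_{k-1}$ converge in $\nu$ to a unitary $U\in1+\bar B$ with $\nu(U-1)<\epsilon$. For $c\in\bigcup_kF_k$ of degree $g$, the sequence $U_k\varphi_{n_k}(c)U_k^*$ is norm Cauchy in $Bu_g$, and it converges in $\nu$ to $U\theta(c)U^*$. So $U\theta(c)U^*\in Bu_g$. By continuity this holds for all $c\in Au_g$.
\end{proof}

\section{The terminal object} \label{terminal object}

In this section $G$ is amenable. Theorem \ref{lift} reduces Theorem \ref{terminal} to the following statement about $\R$.

\begin{lemma} \label{von neumann}
Let $\R$ carry an outer action of $G$. Let $A$ be a separable nuclear $G$-algebra with an invariant trace $\tau_A$ of norm at most one.
\begin{enumerate}[(i)]
\item There is a morphism $\theta:A\to\R$ with $\tau\circ\theta|_A=\tau_A$.
\item If $\varphi$ and $\psi$ are two such morphisms, then there are unitaries $U_n\in\R$ with $\|U_n\varphi(c)U_n^*-\psi(c)\|_2\to0$ for all $c\in A[G]$.
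\end{enumerate}
\end{lemma}

We use two standard consequences of Connes' theorem \cite{Co76} for a separable nuclear $C^*$-algebra $C$. Every trace on $C$ of norm at most one is induced by a $^*$-homomorphism $C\to\R$. Two $^*$-homomorphisms from $C$ to a II$_1$ factor that induce the same trace are approximately unitarily equivalent in $\|\cdot\|_2$ (see \cite[\S1]{Sc}).

We also need the main theorem of \cite{Oc}. For an action $\mu$ on $\R$, let $N=\{g:\mu_g\text{ is inner}\}$ and choose unitaries $v_n$ with $\ad v_n=\mu_n$ for $n\in N$, and with $v_1=1$. Define scalars $\omega$ and $\chi$ by
\begin{equation} \label{characteristic}
v_mv_n=\omega(m,n)v_{mn},\qquad \mu_g(v_n)=\chi(g,n)v_{gng^{-1}}.
\end{equation}
The \emph{characteristic invariant} of $\mu$ is the class of $(\omega,\chi)$ modulo changes of the $v_n$.

\begin{theorem}[Ocneanu] \label{ocneanu}
Two actions of a countable amenable group on $\R$ are cocycle conjugate if and only if they have the same subgroup $N$ and the same characteristic invariant. In particular, all outer actions are cocycle conjugate.
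\end{theorem}

\begin{proof}[Proof of Lemma \ref{von neumann}]
By Theorem \ref{ocneanu} we are free to choose the action. Since $C^*_r(G)$ is nuclear, there is a unitary representation $g\mapsto z_g$ in the hyperfinite II$_1$ factor with $\tau(z_g)=0$ for $g\neq1$. Write $\R$ as the tensor product of infinitely many copies of that factor, with the outer action $\bigotimes\ad z_g$. Let $\R_n$ be the product of the first $n$ factors, and let $M$ and $M_n$ be the von Neumann crossed products of $\R$ and $\R_n$. Then $M$ is a II$_1$ factor in which $\bigcup_nM_n$ is weakly dense. Put
\[
z_{n,g}=z_g^{\otimes n}\in\R_n,\qquad y_{n,g}=z_{n,g}^*u_g.
\]
Then $g\mapsto y_{n,g}$ is a unitary representation that commutes with $\R_n$.

(i) The algebra $A\rtimes G$ is nuclear, so there is a $^*$-homomorphism $j:A\rtimes G\to\R_1$ that induces the trace $\tau_A\circ E$. Put $\theta(c)=j(c)y_{1,g}$ for $c$ of degree $g$.

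(ii) Fix a finite set $F$ of homogeneous elements and $\epsilon>0$. As maps $A\rtimes G\to M$, both $\varphi$ and $\psi$ induce $\tau_A\circ E$. So there is a unitary $w\in M$ with $\|w\varphi(c)-\psi(c)w\|_2<\epsilon$ for $c\in F$. Taking $n$ large, we may assume that $w\in M_n$. We may also assume that for each $c\in F$, of degree $g$ say, there are $a_c,b_c\in\R_nu_g$ within $\epsilon$ of $\varphi(c)$ and $\psi(c)$ in $\|\cdot\|_2$.

The $^*$-homomorphism $\R_n[G]\to\R_{n+1}$ given by $xu_g\mapsto xz_{n+1,g}$ preserves the trace, because $\tau(xz_{n+1,g})=\tau(xz_{n,g})\tau(z_g)$. It therefore extends to a trace-preserving embedding $\Theta:M_n\to\R_{n+1}$, and $a=\Theta(a)y_{n+1,g}$ for $a\in\R_nu_g$. The unitary $U=\Theta(w)$ commutes with $y_{n+1,g}$, so
\[
\|Ua_c-b_cU\|_2=\|\Theta(wa_c-b_cw)y_{n+1,g}\|_2<3\epsilon.
\]
Hence $\|U\varphi(c)U^*-\psi(c)\|_2<5\epsilon$ for $c\in F$.
\end{proof}

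\begin{proof}[Proof of Theorem \ref{terminal}]
If $\tau_A=0$, then the zero morphism is the only possibility, because $\tau$ is faithful. Otherwise $A$ is nonunital and $\tau_A$ is faithful. Every trace-preserving morphism $A\to\bar W=\R$ is then injective on $A$, and so is admissible by Lemma \ref{examples}(i). Lemma \ref{von neumann}(i) provides such a morphism, and Theorem \ref{lift}(i) conjugates it into $W$. This proves existence.

Now let $\varphi,\psi:A\to W$ be trace-preserving morphisms and take $U_n$ from Lemma \ref{von neumann}(ii). By Kaplansky's theorem we may assume that $U_n=e^{ih_n}$ with $h_n\in W$ self-adjoint. Apply Theorem \ref{lift}(ii) with $\varphi_n=\ad U_n\circ\varphi$ and $\psi_n=\psi$, taking $\theta$ to be $\psi$ regarded as a morphism into $\R$. It shows that $\varphi$ and $\psi$ are approximately unitarily equivalent.
\end{proof}

\section{Outer actions} \label{outer actions}

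Theorem \ref{rigidity} follows from Theorem \ref{lift} by an Elliott intertwining carried out inside the common completion.

\begin{proof}[Proof of Theorem \ref{rigidity}]
Use $\theta$ to identify $\bar A[G]$ with $\bar B[G]$, and write $M$ for the common algebra in degree $1$. The two metrics on $M$ have the same bounded null sequences, hence the same bounded Cauchy sequences. We write $\nu$ for the metric of $\bar B$. Each of $A$ and $B$ satisfies the hypotheses of Theorem \ref{lift} both as a domain and as a codomain.

\emph{Claim.} Let $U\in1+M$ be a unitary with $\ad U(A[G])\subseteq B[G]$, let $F\subset A[G]$ be finite and let $\delta>0$. Then there is a unitary $U'\in1+M$ with
\[
\ad U'^*(B[G])\subseteq A[G],\quad \nu(U'-U)<\delta,\quad \|\ad U'(c)-\ad U(c)\|<\delta\quad(c\in F).
\]

By Lemma \ref{examples}(ii), $\ad U^*$ restricts to an admissible morphism $B\to\bar A$. Theorem \ref{lift}(i) gives unitaries $Z_n\in1+M$ with $\nu(Z_n-1)\to0$ and $\ad(Z_nU^*)(B[G])\subseteq A[G]$. The maps $\ad Z_n=\ad(Z_nU^*)\circ\ad U$ therefore restrict to morphisms $A\to A$. These converge in the metric of $\bar A$ to the inclusion $A\to\bar A$, which is admissible. Theorem \ref{lift}(ii) gives unitaries $v_n\in1+A$ with $\nu(v_n-1)\to0$ and $\|\ad(v_nZ_n)(c)-c\|\to0$ for $c\in A[G]$. The claim holds with $U'=UZ_n^*v_n^*$ for large $n$.

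The claim also holds with $A$ and $B$ interchanged. Fix sequences of homogeneous elements of $A[G]$ and of $B[G]$ that are dense in each degree, and put $\delta_n=2^{-n-1}\epsilon$. By Theorem \ref{lift}(i) there is a unitary $U_1$ with $\nu(U_1-1)<\epsilon/2$ and $\ad U_1(A[G])\subseteq B[G]$. Using the two versions of the claim alternately, we choose finite sets $F_n$ and unitaries $U_{n+1}$ with $\nu(U_{n+1}-U_n)<\delta_n$, as follows.
\begin{itemize}
\item For odd $n$, $F_n\subset A[G]$ contains the first $n$ terms of the dense sequence and, if $n>1$, the set $\ad U_{n-1}^*(F_{n-1})$. We have $\ad U_{n+1}^*(B[G])\subseteq A[G]$, and $\ad U_{n+1}$ is within $\delta_n$ of $\ad U_n$ on $F_n$.
\item For even $n$, $F_n\subset B[G]$ contains the first $n$ terms of the dense sequence and the set $\ad U_{n-1}(F_{n-1})$. We have $\ad U_{n+1}(A[G])\subseteq B[G]$, and $\ad U_{n+1}^*$ is within $\delta_n$ of $\ad U_n^*$ on $F_n$.
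\end{itemize}
The $U_n$ converge in $\nu$ to a unitary $U\in1+M$ with $\nu(U-1)<\epsilon$. If $n$ is odd, $c\in F_n$ and $b=\ad U_n(c)$, then $b\in F_{n+1}$ and
\[
\|\ad U_{n+2}(c)-b\|=\|c-\ad U_{n+2}^*(b)\|\leq\|c-\ad U_{n+1}^*(b)\|+\delta_{n+1}\leq\delta_n+\delta_{n+1}.
\]
So for $c$ in the dense sequence, the elements $\ad U_n(c)$ with $n$ odd converge in norm to an element of $B[G]$, which must be $\ad U(c)$. Hence $\ad U(A[G])\subseteq B[G]$. The same argument with even $n$ gives $\ad U^*(B[G])\subseteq A[G]$. Thus $\ad U$ restricts to a bijective morphism $A\to B$, that is, to a cocycle conjugacy.
\end{proof}

For the trivial group we obtain an analogue of a theorem of Powers \cite{Po} on UHF algebras.

\begin{corollary} \label{powers}
Any two weakly dense $C^*$-subalgebras of $\R$ that are isomorphic to $W$ are conjugate by a unitary of $\R$, which can be taken arbitrarily close to $1$ in $\|\cdot\|_2$. The natural map $\operatorname{Aut}(W)\to\operatorname{Out}(\R)$ is surjective.
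\end{corollary}

\begin{proof}
Both subalgebras have completion $\R$. Apply Theorem \ref{rigidity} to $\id_\R$ for the first statement, and to an arbitrary automorphism of $\bar W=\R$ for the second.
\end{proof}

It remains to determine the range of the invariant. We use a $C^*$-algebraic version of Jones' model action \cite{Jo}, tensored with an action that is outer but weakly inner. For $G=\mathbb{Z}$ the result is due to Nawata \cite{Na5}.

\begin{proposition} \label{range}
Let $G$ be amenable. Every action $\mu$ of $G$ on $\R$ is cocycle conjugate to $\bar\alpha$ for some outer contractible action $\alpha$ on $W$.
\end{proposition}

\begin{proof}
Let $N$, $v_n$, $\omega$ and $\chi$ be as in (\ref{characteristic}). The shift action on $C_0=\bigotimes_{g\in G}M_{2^\infty}$ is strongly outer. So $C=C_0\rtimes G$ and the twisted crossed product $C_1=C_0\rtimes_\omega N$ are simple and have unique tracial states \cite{Be1,Be2}. They are also separable, unital and nuclear.

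Realize $C_1$ as the subalgebra of $C\otimes\R$ generated by $C_0\otimes1$ and the unitaries $v_n'=u_n\otimes v_n$, $n\in N$. It is invariant under the action $\mu'_g=\ad u_g\otimes\mu_g$. For $n\in N$ we have $\mu'_n=\ad v_n'$, and the $v_n'$ satisfy (\ref{characteristic}) with the same $\omega$ and $\chi$. Suppose that $\mu'_g$ is implemented by a unitary $\sum_{n\in N}x_nv_n'$ in the tracial weak closure of $C_1$. A nonzero coefficient $x_n$ intertwines the shifts by $n$ and by $g$ on the weak closure of $C_0$, which forces $g=n$. So the weak extension of $\mu'$ has the same invariants as $\mu$.

Next let $C_2=\bigotimes_{m\geq1}M_{2^m}(C)$, with the action
\[
\mu''_g=\bigotimes_{m\geq1}\ad t_{m,g},\qquad t_{m,g}=\diag(u_g,1,\ldots,1).
\]
Since $\sum_m\|t_{m,g}-1\|_2<\infty$, the products $\bigotimes_mt_{m,g}$ converge in the tracial weak closure to a unitary representation of $G$ that implements $\mu''$.

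Put $\alpha=\mu'\otimes\mu''\otimes\id_W$ on $C_1\otimes C_2\otimes W$. This algebra is isomorphic to $W$, by \cite{EGLN,CE} or by Theorem \ref{rigidity} for the trivial group. The action is contractible, and $\bar\alpha$ is a cocycle perturbation of the weak extension of $\mu'\otimes\id\otimes\id$. So $\bar\alpha$ is cocycle conjugate to $\mu$ by Theorem \ref{ocneanu}.

To see that $\alpha$ is outer, let $x_m$ be the matrix unit $e_{12}$ in the $m$th factor of $C_2$, regarded as a multiplier of $C_1\otimes C_2\otimes W$. These multipliers asymptotically commute with the algebra. So $\|(\beta(x_m)-x_m)a\|\to0$ for every inner automorphism $\beta$ and every element $a$. But for $g\neq1$ and $a=1\otimes1\otimes b$ with $\|b\|=1$, we have $\|(\alpha_g(x_m)-x_m)a\|=\|u_g-1\|\geq\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
In both parts, a cocycle conjugacy of the $C^*$-algebras extends to the weak closures.

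(i) A cocycle conjugacy of actions on $\R=\bar W$ preserves the trace, so it is an isomorphism of completions. The map is therefore injective by Theorem \ref{rigidity}. It is surjective by Proposition \ref{range}.

(ii) Put $M=\R\mathbin{\bar\otimes}B(\ell^2)$ and let $M_0$ be the norm-closed ideal generated by its finite projections. Equivalently, $M_0$ consists of the elements whose distribution functions are finite on $(0,\infty)$. We check that $M_0$ is the completion of $W\otimes\K$. It contains $W\otimes\K$. Its unit ball is closed in measure in the unit ball of $M$, which is complete in measure. If $x\in M_0$, then the compressions of $x$ to the corners $M_n(\R)$ converge to $x$ in measure, since $x$ is a norm limit of square-integrable elements. So the unit ball of $W\otimes\K$ is dense in that of $M_0$ by Kaplansky's theorem.

An automorphism of $M$ scales the trace, so it preserves $M_0$ and is a homeomorphism for $\nu$. Unitaries of $M$ are multipliers of $M_0$. Hence a cocycle conjugacy on $M$ restricts to an isomorphism of completions, and Theorem \ref{rigidity} applies.

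If $G$ is torsion-free, then contractibility is automatic (section \ref{preliminaries}). The last assertion follows from (i) and Theorem \ref{ocneanu}.
\end{proof}

In particular, every countable amenable group has exactly one strongly outer contractible action on $W$ up to cocycle conjugacy, so the terminal object of Theorem \ref{terminal} exists. We also obtain an equivariant form of the isomorphism $W\otimes W\cong W$.

\begin{corollary} \label{absorbing}
An outer action $\alpha$ of a countable amenable group on $W$ is cocycle conjugate to $\alpha\otimes\id_W$ if and only if it is contractible. For torsion-free groups this is always the case.
\end{corollary}

\begin{proof}
The condition is necessary because $\alpha\otimes\id_W$ is contractible. For $g\neq1$, Kishimoto's theorem \cite[Theorem 2.1]{Kis} gives a pure state $\rho$ of $W$ that is inequivalent to $\rho\circ\alpha_g$. Then $\alpha_g\otimes\id_W$ moves $\rho\otimes\rho$ to an inequivalent state, so $\alpha\otimes\id_W$ is outer. Its weak extension $\bar\alpha\otimes\id_\R$ has the same invariants as $\bar\alpha$. Sufficiency now follows from Theorems \ref{ocneanu} and \ref{rigidity}.
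\end{proof}

\begin{remark}
Outerness cannot be dropped from Theorem \ref{classification} for any nontrivial $G$. Applying Proposition \ref{range} to the trivial action on $\R$ gives an outer contractible action on $W$ whose weak extension is cocycle conjugate to that of the trivial action on $W$. For groups with torsion, we make no claim about actions that are not contractible.
\end{remark}

\end{document}
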